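\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\MF}{MF}
\DeclareMathOperator{\tr}{tr}
\newcommand{\BBS}{\mathbb S}
\newcommand{\BBC}{\mathbb C}
\newcommand{\BBZ}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
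\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
\newcommand{\cZ}{\mathcal Z}

\title{\Large\bf SEIBERG DUALITY AND CREPANT RESOLUTIONS FOR THE SPECIAL LINEAR GROUP}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove a categorical form of Seiberg duality for the special linear group. A category of B-branes for $SL_k$ acting on $n$ vectors and $m$ covectors is equivalent to a category of matrix factorizations for $SL_{n-k}$ whenever $m<\min(k,n-k)$. The case known before is $m=0$ with $k$ and $n$ coprime.

The first of these categories is a weakly crepant categorical resolution of the classical ring of invariants. It is strongly crepant when $n-m$ is coprime to $k(k-1)\cdots(k-m)$. Both results come from a new Lefschetz decomposition for the Grassmannian of a generic two-term complex, whose blocks are indexed by Dyck paths of several slopes at once.
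\end{abstract}

\tableofcontents

\section{Introduction}

The purpose of this paper is to prove Seiberg duality for the special linear group as an equivalence of categories. Let $U,V,S,Q$ be vector spaces of dimensions $m,n,k,n-k$, and put $r=n-m$. On one side of the duality $SL(S)$ acts on
$$X=\Hom(U,S)\times\Hom(S,V).$$
On the other side $SL(Q)$ acts on a space with a superpotential,
$$X'=\Hom(V,Q)\times\Hom(Q,U)\times\Hom(U,V),\qquad W(y,w,M)=\tr(wyM).$$
We define subcategories
$$\cB\subset D^b([X/SL(S)]),\qquad \cB'\subset\MF([X'/SL(Q)],W)$$
by explicit generators, see Definitions \ref{def:B} and \ref{def:Bdual}.

\begin{theorem}\label{thm:A}
If $m<\min(k,n-k)$ then $\cB\simeq\cB'$.
\end{theorem}

This is Theorem \ref{thm:duality}, and it needs no coprimality assumption. The category $\cB$ also resolves the ring $R=\BBC[X]^{SL(S)}$ of invariants of vectors and covectors.

\begin{theorem}\label{thm:B}
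If $m<k<n$ then $\cB$ is a weakly crepant categorical resolution of $\Spec R$. It is strongly crepant if
\begin{equation}\label{eq:gcd}
\gcd\big(n-m,\;k(k-1)\cdots(k-m)\big)=1.
\end{equation}
\end{theorem}

See Theorem \ref{thm:resolution} and Proposition \ref{prop:window}. The main work is the following result, stated precisely as Theorem \ref{thm:lefschetz}. Let $Y$ be the total space of $m$ copies of the tautological bundle on $Gr(k,V)$.

\begin{theorem}\label{thm:C}
For all $m<n$ and $0<k<n$ there is a Lefschetz decomposition
$$D^b(Y)=\langle\cA_{r-1}(1-r),\dots,\cA_1(-1),\cA_0\rangle$$
whose blocks are indexed by Dyck paths with $r$ steps. It is rectangular if \eqref{eq:gcd} holds.
\end{theorem}

We next place each theorem in context and outline the proof.

\subsection{Seiberg duality}
Seiberg \cite{Sei} proposed a duality between four-dimensional gauge theories with groups $SU(k)$ and $SU(n-k)$. Its two-dimensional form without covectors is due to Hori and Tong \cite{HT}, and Hori \cite{Ho} found versions for the other classical groups. Benini and Cremonesi \cite{BC} checked the Hori--Tong duality on sphere partition functions, and included covectors for the unitary group. Each such duality predicts an equivalence between categories of B-branes.

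For $GL_k$ the equivalence is an instance of Kn\"orrer periodicity, because both sides have a smooth GIT quotient. A semisimple group has no stability parameter, and the first problem is to find the right category. Rennemo and Segal \cite{RS} proposed to use a noncommutative resolution of the affine quotient, placed inside the derived category of the stack, and they proved the duality for symplectic groups. See \cite{EHKR} for the physics of such subcategories. Doyle \cite{Do} proved the duality for $SL_k$ when $m=0$ and $\gcd(k,n)=1$. As far as we know, no case with $m>0$ has been treated. These are the cases in which the field $M$ and the superpotential appear.

\subsection{Crepant resolutions of classical invariant rings}
A \emph{categorical resolution} of a Gorenstein ring $R$ with rational singularities is a smooth category $\cT$ with adjoint functors $\phi^*:\mathrm{Perf}(R)\to\cT$ and $\phi_*:\cT\to D^b(R)$ such that $\phi_*\phi^*\cong\mathrm{id}$ \cite{Ku}. It is \emph{weakly crepant} if $\phi^*$ is adjoint to $\phi_*$ on both sides. It is \emph{strongly crepant} if it is $R$-linear and there are functorial isomorphisms
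$$\RHom_R(\RHom(F,G),R)\cong\RHom(G,F).$$

For the general linear, symplectic and orthogonal groups, possibly twisted noncommutative crepant resolutions (NCCRs) of the classical invariant rings were constructed in \cite{BLV,SV}. The general method of \v Spenko and Van den Bergh requires a quasi-symmetric representation, and no general rule is known without this hypothesis \cite[Section 4]{VdB}. Our representation is not quasi-symmetric when $k\ge3$ and $n\ne m$. For $m=0$ the ring $R$ is the coordinate ring of the Grassmannian. In that case Theorem \ref{thm:B} follows from work of Kuznetsov \cite{Ku} and Fonarev \cite{Fo}, and Doyle \cite{Do} obtained an NCCR for coprime $k$ and $n$.

\subsection{Lefschetz decompositions}
The variety $Y$ is the Grassmannian of rank $n-k$ quotients of the cokernel of the generic map $U\to V$. For $m=0$, Theorem \ref{thm:C} is Fonarev's theorem. For general $m$ the Quot formula of Jiang \cite{J2} and Toda \cite{To} decomposes $D^b(Y)$ into categories supported over the rank strata of $\Hom(U,V)$, but this decomposition is not of Lefschetz type.

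We label its components by subsets $J\subset\BBZ/r$. Each subset can be cut open at any $c\in\BBZ$, and this gives a component twisted by $\cO(-c)$. As in the cycle lemma, we choose the cut that minimises the area of the corresponding Young diagram. A Borel--Weil--Bott calculation shows that minimising cuts give semi-orthogonal components. To prove fullness we enlarge the range of allowed cuts and exchange one component at a time. Nothing is lost in an exchange, because every component is indecomposable.

To pass from Theorem \ref{thm:C} to the other two theorems we compare open subsets of a larger quotient stack, and we transpose diagrams using Schur complexes. These two techniques were used for $m=0$ in \cite{Do}.

\subsection{Special cases and open questions}
If $k=2$ and $m=1$ then $R$ is the coordinate ring of $Gr(2,n+1)$, and \eqref{eq:gcd} is the familiar condition that $n+1$ is odd. If $k=3$ and $m=1$ it says that $n\equiv0,2\pmod 6$. It holds for every $m<k$ when $n-m$ is a prime larger than $k$.

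We do not treat $m\ge k$, where $R$ has further generators. We do not know whether $\cB$ has a tilting object in general, so Theorem \ref{thm:B} does not assert the existence of an NCCR. We also do not prove that \eqref{eq:gcd} is necessary, although Remark \ref{rem:stringy} gives evidence for this.

\subsection{Notation, conventions and assumptions}
We work over $\BBC$, functors are derived, and $\langle\cdots\rangle$ denotes the thick subcategory generated by a set of objects. We assume throughout that $r=n-m\ge1$ and $0<k<n$, and we trivialise $\det U$ and $\det V$. The letters $S$ and $Q$ also denote the tautological bundles on $Gr=Gr(k,V)$, and $\cO(1)=\det S^*=\det Q$. Pullbacks of vector bundles are not written. The integers $j$ and $l$ always satisfy
\begin{equation}\label{eq:jl}
j+l=k,\qquad 0\le j\le r,\qquad 0\le l\le m,
\end{equation}
and so do $j'$ and $l'$.

\section{Background}

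\subsection{Schur functors and Dyck diagrams}
We write $\BBS^\alpha$ for the Schur functor of highest weight $\alpha$, and we pad Young diagrams with zeros when necessary. See \cite{We} for Schur functors and Schur complexes.

For $0\le j\le r$, let $\cD_j$ be the set of diagrams $\alpha$ with at most $j$ rows and $r-j$ columns such that
$$j\alpha_a\le(r-j)(j-a)\qquad(1\le a\le j).$$
These are the diagrams that do not cross the diagonal of the rectangle. The set $\cD_j$ is closed under taking subdiagrams, and transposition identifies it with $\cD_{r-j}$. If $j\ge1$ then its members have at most $j-1$ rows.

We use Weyl's inequalities for tensor products \cite{Fu}. If $\BBS^\kappa$ occurs in $\BBS^\lambda\otimes(\BBS^\mu)^*$ for the group $GL_j$, then
\begin{equation}\label{eq:weyl}
\kappa_{a+j-b}\le\lambda_a-\mu_b\quad(a\le b),\qquad
\kappa_{a-b+1}\ge\lambda_a-\mu_b\quad(a\ge b).
\end{equation}

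\subsection{Borel--Weil--Bott}
We need only the following consequence of the theorem.

\begin{lemma}\label{lem:bwb}
Let $T$ be the tautological subbundle on $Gr(j,j+d)$. If $e\le\kappa_e\le d+e-1$ for some $1\le e\le j$, then $\BBS^\kappa T$ has no cohomology. If $\kappa_1\le d$, then it has no higher cohomology.
\end{lemma}
\begin{proof}
After the $\rho$-shift, the entries of the weight are $1,\dots,d$ and the numbers $d+a-\kappa_a$. The first hypothesis gives a repeated entry. Under the second, either the first holds with $e=1$, or $\kappa_1\le0$ and the weight is dominant.
\end{proof}

\subsection{Semi-orthogonal decompositions}
The next lemma is a relative form of a theorem of Kawatani and Okawa \cite{KO}. We recall their argument.

\begin{lemma}\label{lem:indec}
Let $H$ be a smooth connected variety, projective over a smooth affine variety, with $\omega_H$ globally generated. Then $D^b(H)$ has no nontrivial semi-orthogonal decomposition.
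\end{lemma}
\begin{proof}
Let $D^b(H)=\langle\cC_1,\cC_2\rangle$. Duality over the base gives $\RHom(\cC_1,\cC_2\otimes\omega_H)=0$. For a point $x$, consider the triangle $F_2\to\cO_x\to F_1$ with $F_i\in\cC_i$, and choose a section of $\omega_H$ which is nonzero at $x$. This section kills the connecting map, so $\cO_x\cong F_1\oplus F_2$ near $x$. Hence $\cO_x$ is a direct summand of $F_1$ or of $F_2$, and it lies in $\cC_1$ or in $\cC_2$. In either case $x$ is outside the support of every object of the other component.

The two components of $\cO_H$ therefore have disjoint supports, which cover $H$. One of them has full support, so all points lie in the same $\cC_i$. The other category is zero.
\end{proof}

\begin{lemma}\label{lem:exchange}
Let $\cT=\langle\cC_1,\dots,\cC_N\rangle$ with admissible components, and suppose that $\cC_a$ has no nontrivial semi-orthogonal decomposition. Let $\cC'$ be a nonzero admissible subcategory. If $\cC'$ and the $\cC_i$ with $i\ne a$ are semi-orthogonal in some order, then they generate $\cT$.
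\end{lemma}
\begin{proof}
Let $\cG=\langle\cC_i:i\ne a\rangle$, and let $\cT'$ be generated by $\cG$ and $\cC'$. Both are admissible, and $\cT'\ne\cG$. We have
$$\cC_a\simeq\cT/\cG\simeq{}^\perp\cG=\langle{}^\perp\cG\cap\cT',\;{}^\perp\cT'\rangle.$$
The first component on the right is nonzero, so the second is zero.
\end{proof}

\subsection{Matrix factorizations}\label{sec:mf}
We write $\MF$ for the idempotent-complete derived category of coherent matrix factorizations, graded by an R-charge for which $W$ has weight $2$. An equivariant sheaf annihilated by $W$ is an object of this category. We use three standard facts.
\begin{enumerate}
\item[(M1)] Let $E$ be a factorization by vector bundles. Then $\RHom(E,F)$ is computed by a spectral sequence which starts from the cohomology of the underlying sheaf $\mathcal Hom(E,F)$. This is compatible with restriction to open substacks \cite{Seg}.
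\item[(M2)] On the quotient stack of a vector space by a reductive group, take a finite free resolution of a sheaf annihilated by $W$. Its differential can be perturbed to give a factorization isomorphic to that sheaf \cite[Theorem 7.1]{Ei}, \cite{Seg}.
\item[(M3)] (Kn\"orrer periodicity \cite{Sh,Hi}.) Let $Z$ be the zero locus of a regular section of a vector bundle $\cV$ on a smooth variety. Let $W$ be the induced function on $\Tot(\cV^*)$, and give the fibres R-charge $2$. Pulling back to $\Tot(\cV^*|_Z)$ and then pushing forward is an equivalence $D^b(Z)\simeq\MF(\Tot(\cV^*),W)$.
\end{enumerate}

\section{The Lefschetz decomposition}

\subsection{Setup}
Let $B=\Hom(U,V)$, and let $Y=\Tot\Hom(U,S)$ over $Gr$. Thus $Y\subset Gr\times B$ is the zero locus of the composite $U\to V\to Q$, and $\omega_Y=\cO(-r)$.

Let $G_l$ be the Grassmannian of rank $l$ quotients of $U$, with its sequence $0\to K\to U\to A\to0$. Put
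$$Y_l^-=\Tot_{G_l}\Hom(A,V),\qquad Z_l=\Tot_{G_l\times Gr}\Hom(A,S).$$
There are projective maps $p:Z_l\to Y$ and $q:Z_l\to Y_l^-$. The Schur complex $\BBS^\alpha[A\to S]$ on $Z_l$ has the terms $\BBS^{\gamma^t}A\otimes\BBS^{\alpha/\gamma}S$ in degree $-|\gamma|$.

\begin{theorem}[Quot formula {\cite{J2}}]\label{thm:quot}
For $(j,l)$ as in \eqref{eq:jl} and $\alpha$ with at most $j$ rows and $r-j$ columns, the functor
$$D^b(Y_l^-)\to D^b(Y),\qquad F\mapsto p_*\big(q^*F\otimes\BBS^\alpha[A\to S]\big)\otimes\cO(l-m)$$
is fully faithful. The images $\cE_{j,\alpha}$, suitably ordered, form a semi-orthogonal decomposition of $D^b(Y)$.
\end{theorem}

This is the main theorem of \cite{J2} for the complex $[U\to V]$ on $B$, with $d=n-k$ and $i=r-j$, twisted by $\cO(k-n)$. The components are admissible, since $p$ and $q$ are proper maps of smooth varieties. The canonical bundle of $Y_l^-$ is $(\det A)^r$, which is globally generated. So every $\cE_{j,\alpha}$ is indecomposable by Lemma \ref{lem:indec}.

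We need two descriptions of these components. For a vector bundle $N$ on $G_l$, let
$$P_{l,N}=p_*N\otimes\cO(l-m).$$

\begin{lemma}\label{lem:generators}
\begin{enumerate}
\item If $\alpha$ runs over a set closed under taking subdiagrams, then the categories $\cE_{j,\alpha}$ and the objects $\BBS^\alpha S\otimes P_{l,N}$ generate the same subcategory.
\item Both $\cE_{j,\alpha}$ and $\BBS^\alpha S\otimes P_{l,N}$ lie in $\langle\BBS^\nu S:0\le\nu_a\le\alpha_a+m-l\text{ for }1\le a\le k\rangle$.
\end{enumerate}
\end{lemma}
\begin{proof}
The bundles $N$ generate $D^b(Y_l^-)$. The Schur complex has $\BBS^\alpha S$ in degree zero, and its other terms involve only $\BBS^\beta S$ with $\beta\subsetneq\alpha$. This gives (1) by induction.

The variety $Z_l\subset Y\times G_l$ is the zero locus of the regular section $K\to S$. Its Koszul complex $\wedge^\bullet(K\otimes S^*)$ shows that $P_{l,N}$ is built from bundles $\BBS^\gamma S$ with $0\le\gamma_a\le m-l$. Now (2) follows from (1) and Weyl's inequalities.
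\end{proof}

For the second description, let $S_l\subset S$ be the tautological flag on $Fl(l,k;V)$ and put $T=S/S_l$, a bundle of rank $j$. Let $\widetilde Y$ and $Y_l^+$ be the total spaces of $\Hom(U,S_l)$ over $Fl(l,k;V)$ and over $Gr(l,V)$. We have maps $\pi:\widetilde Y\to Y$ and $\rho:\widetilde Y\to Y_l^+$. The second is a bundle with fibre $Gr(j,j+n-k)$ and tautological subbundle $T$.

\begin{lemma}\label{lem:tests}
Let $\cV$ be a vector bundle on $Y$.
\begin{enumerate}
\item If $\rho_*(\cV\otimes\BBS^\alpha T^*)=0$, then $\RHom(\cE_{j,\alpha},\cV)=0$.
\item If $\rho_*(\cV^*\otimes\BBS^\alpha T\otimes(\det T)^{m-l})=0$, then $\RHom(\cV,\cE_{j,\alpha})=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
The total space of $\Hom(A,S_l)$ over $G_l\times Fl(l,k;V)$ is the Grassmannian of rank $j$ quotients of $[A\to S]$ over $Z_l$, and it has the expected dimension. The pushforward of $\BBS^\alpha T$ from this space to $Z_l$ is $\BBS^\alpha[A\to S]$, by \cite[Corollary 5.30]{J1}. Flat base change along $\rho$ now shows that every object of $\cE_{j,\alpha}$ has the form
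$$\pi_*\big(\rho^*F\otimes\BBS^\alpha T\otimes(\det T)^{m-l}\big),\qquad F\in D^b(Y_l^+).$$
The projection formula gives (2).

The variety $\widetilde Y$ is the zero locus of $U\to T$ in the bundle $Gr(l,S)$ over $Y$. Hence $\omega_\pi=(\det T)^{m-l}\otimes(\det S_l)^j$, and Grothendieck duality gives (1).
\end{proof}

Finally we relabel the components. Let $J\subset\BBZ/r$ have $j$ elements, with $j$ as in \eqref{eq:jl}, and let $c\in\BBZ$. The \emph{coordinates of $J$ at the cut $c$} are the representatives $r>x_1>\dots>x_j\ge0$ of $J-c$. They determine a diagram $\alpha$ by $x_a=\alpha_a+j-a$. Put
$$\cE(J,c)=\cE_{j,\alpha}\otimes\cO(-c),\qquad f_J(c)=x_1+\dots+x_j.$$
For each fixed $c$, the categories $\cE(J,c)$ form a semi-orthogonal decomposition of $D^b(Y)$. If $0<s\le r$ and exactly $u$ of the coordinates are at least $r-s$, then
\begin{equation}\label{eq:change}
f_J(c-s)-f_J(c)=s(j-u)-(r-s)u=sj-ru.
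\end{equation}

\subsection{Calculations}
We now compare different cuts. Only Corollary \ref{cor:potential} is used later.

Let $c'=c-s$ with $0<s<r$. Let $x_a$ be the coordinates of $J$ at $c$, and $x'_a$ those of $J'$ at $c'$, with diagrams $\alpha$ and $\alpha'$. The two cuts divide $\BBZ/r$ into two arcs, and we count the points in each:
$$u=\#\{a:x_a\ge r-s\},\quad v=j-u,\qquad u'=\#\{a:x'_a<s\},\quad v'=j'-u'.$$

\begin{proposition}\label{prop:vanishing}
If $\RHom(\cE(J',c'),\cE(J,c))\ne0$, then $u'\le u$, $v\le v'$, and
\begin{align}
x_t&\ge x'_{v'+t}+r-s&&(1\le t\le u'),\label{eq:first}\\
x_{u+t}&\le x'_t-s&&(1\le t\le v).\label{eq:second}
\end{align}
\end{proposition}
\begin{proof}
Extend the formulas $x_a=\alpha_a+j-a$ and $x'_a=\alpha'_a+j'-a$ to all $a\le k$. The new values are negative. With this convention \eqref{eq:first} implies $u'\le u$ and \eqref{eq:second} implies $v\le v'$. So it is enough to show that
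$$\RHom\big(\cE_{j',\alpha'},\;\cE_{j,\alpha}\otimes(\det S)^s\big)=0$$
if one of these inequalities fails. We use the fact that, for a diagram $\nu$, the bundle $\BBS^\nu S$ on $\widetilde Y$ has a filtration with quotients $\BBS^{\nu/\delta}S_l\otimes\BBS^\delta T$, where $\delta\subset\nu$.

Suppose that \eqref{eq:first} fails at $t$. Apply Lemma \ref{lem:generators}(2) to the target and Lemma \ref{lem:tests}(1) to the source, so that $T$ has rank $j'$. We must show that $\rho_*\BBS^\kappa T=0$ whenever
$$\BBS^\kappa T\subset\BBS^\delta T\otimes(\det T)^s\otimes\BBS^{\alpha'}T^*,\qquad 0\le\delta_a\le\alpha_a+m-l.$$
Use \eqref{eq:weyl} with $(a,b)=(j',v'+1)$ and with $(a,b)=(t,v'+t)$. This gives
\begin{align*}
\kappa_{u'}&\ge s-\alpha'_{v'+1}=s-x'_{v'+1}+u'-1\ge u',\\
\kappa_{u'}&\le\alpha_t+m-l+s-\alpha'_{v'+t}=(x_t-x'_{v'+t}+s)+m-k+u'\le n-k+u'-1.
\end{align*}
So Lemma \ref{lem:bwb} applies with $e=u'$ and $d=n-k$.

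Suppose that \eqref{eq:second} fails at $t$. Now apply Lemma \ref{lem:generators}(2) to the source and Lemma \ref{lem:tests}(2) to the target, so that $T$ has rank $j$. We must consider
$$\BBS^\kappa T\subset\BBS^\alpha T\otimes(\det T)^{s+m-l}\otimes\BBS^\delta T^*,\qquad 0\le\delta_a\le\alpha'_a+m-l'.$$
Use \eqref{eq:weyl} with $(a,b)=(u+1,j)$ and with $(a,b)=(u+t,t)$. This gives
\begin{align*}
\kappa_{u+1}&\le\alpha_{u+1}+s+m-l=(x_{u+1}+s)+m-k+u+1\le n-k+u,\\
\kappa_{u+1}&\ge\alpha_{u+t}-\alpha'_t+s+l'-l=(x_{u+t}-x'_t+s)+u\ge u+1.
\end{align*}
So Lemma \ref{lem:bwb} applies with $e=u+1$.
\end{proof}

Define $h_{c',c}(J)=(x_1+\dots+x_u)-(x_{u+1}+\dots+x_j)$.

\begin{corollary}\label{cor:potential}
If $0<c-c'<r$ and $\RHom(\cE(J',c'),\cE(J,c))\ne0$, then
$$f_J(c')-f_J(c)\le f_{J'}(c')-f_{J'}(c).$$
If equality holds and $J\ne J'$, then $h_{c',c}(J)>h_{c',c}(J')$.
\end{corollary}
\begin{proof}
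By \eqref{eq:change} the two sides are $sv-(r-s)u$ and $sv'-(r-s)u'$, so the inequality follows from the proposition. Equality forces $u=u'$ and $v=v'$. The right sides of \eqref{eq:first} and \eqref{eq:second} are then the coordinates of $J'$ at $c$, and the last claim follows by summing.
\end{proof}

\subsection{Fullness}
For $0\le t\le r-1$, let $c_t(J)$ be the smallest point of $\{0,\dots,t\}$ at which $f_J$ takes its minimum on that set.

\begin{proposition}\label{prop:full}
For each $t$ the categories $\cE(J,c_t(J))$ form a semi-orthogonal decomposition of $D^b(Y)$, with the larger cuts on the left.
\end{proposition}
\begin{proof}
Components with the same cut are ordered as in Theorem \ref{thm:quot}. If $c'=c_t(J')<c=c_t(J)$, then $f_J(c')>f_J(c)$ and $f_{J'}(c')\le f_{J'}(c)$. So Corollary \ref{cor:potential} gives semi-orthogonality.

We prove fullness by induction, the case $t=0$ being Theorem \ref{thm:quot}. To pass from $t$ to $t+1$, put
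$$g(J)=f_J(c_t(J))-f_J(t+1),\qquad h(J)=h_{c_t(J),\,t+1}(J).$$
The cut of $J$ changes exactly when $g(J)>0$, and it then becomes $t+1$. List these subsets so that the triples $(g(J),c_t(J),-h(J))$ are lexicographically non-increasing, and move them to the cut $t+1$ one at a time. By Lemma \ref{lem:exchange}, it is enough to show that every intermediate collection is semi-orthogonal.

The only new case is a subset $J$ which has been moved and a subset $J'$ which has not. Suppose that $\RHom(\cE(J',c_t(J')),\cE(J,t+1))\ne0$. Corollary \ref{cor:potential} gives
$$0<g(J)\le f_J(c_t(J'))-f_J(t+1)\le g(J').$$
Hence $J'$ is in the list. It comes after $J$, so the last two inequalities are equalities. In particular $c_t(J')$ minimises $f_J$ on $\{0,\dots,t\}$, and so $c_t(J)\le c_t(J')$. The order of the list forces $c_t(J)=c_t(J')$. The second part of Corollary \ref{cor:potential} now gives $h(J)>h(J')$, which contradicts the order of the list.
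\end{proof}

For $0\le c\le r-1$, define
$$\cA_c=\big\langle\cE(J,0):\ f_J(0)=\min f_J,\ \text{ and }f_J(-s)>f_J(0)\text{ for }1\le s\le c\big\rangle.$$
Clearly $\cA_{r-1}\subset\dots\subset\cA_0$.

\begin{theorem}\label{thm:lefschetz}
There is a semi-orthogonal decomposition
$$D^b(Y)=\langle\cA_{r-1}(1-r),\dots,\cA_1(-1),\cA_0\rangle,$$
and
\begin{equation}\label{eq:A0}
\cA_0=\langle\BBS^\alpha S\otimes P_{l,N}:\alpha\in\cD_j\rangle=\langle\BBS^\beta Q\otimes P_{l,N}:\beta\in\cD_{r-j}\rangle,
\end{equation}
where $(j,l)$ and $N$ take all values. If every $j$ in \eqref{eq:jl} is coprime to $r$, then all the blocks are equal. If $m<k$, then $\cO_Y\in\cA_{r-1}$.
\end{theorem}
\begin{proof}
The function $f_J$ has period $r$, and $\cE(J,c)=\cE(J-c,0)(-c)$. So the decomposition is the case $t=r-1$ of Proposition \ref{prop:full}.

By \eqref{eq:change}, $f_J$ is minimal at $0$ if and only if $sj\ge ru$ for $1\le s\le r$. It is enough to test the values $s=r-x_a$, for which $u=a$. The resulting inequalities say that $\alpha\in\cD_j$. With Lemma \ref{lem:generators}(1), this proves the first equality in \eqref{eq:A0}.

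The Schur complex of $V\to Q$ resolves $\BBS^\alpha S$ by sums of bundles $\BBS^{\gamma^t}Q$ with $\gamma\subset\alpha$. The Schur complex of $S\to V$ resolves $\BBS^{\alpha^t}Q$ by sums of bundles $\BBS^\gamma S$ with $\gamma\subset\alpha$. This proves the second equality.

If $j$ is coprime to $r$, then $sj\ne ru$ for $0<s<r$. So the minimum of $f_J$ is attained only once modulo $r$, and the blocks are equal. Finally, if $m<k$ then $\cO_Y=P_{m,\cO}$ lies in $\cE(J,0)$ for $J=\{0,\dots,k-m-1\}$. This is a nonempty proper interval of $\BBZ/r$, so again the minimum is attained only once.
\end{proof}

\section{The categorical resolution}
In this section we assume that $m<k<n$. We first construct the resolution geometrically, and then find it inside the derived category of the quotient stack.

\subsection{Geometric resolution}
The variety $Y$ is the open part of $[X/GL(S)]$ on which $S\to V$ is injective. The complement has codimension $n-k+1\ge2$, so $R=\bigoplus_{i\in\BBZ}H^0(Y,\cO(i))$. The general fibre of $Y\to B$ is $Gr(k-m,r)$, which has positive dimension. Hence the summands with $i<0$ vanish, and the summand with $i=0$ is $\BBC[B]$.

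Let $L=\Tot\cO_Y(-1)$, with projection $\varpi:L\to Y$ and zero section $\iota:Y\to L$. As $\cO(1)$ is ample over $B$, the map
$$\phi:L\to\Spec R$$
is a projective resolution which contracts $Y$ onto $B$ and is an isomorphism elsewhere. The ring $R$ has rational singularities \cite{Bo}. It is factorial because $SL(S)$ is connected and has no nontrivial characters, so it is Gorenstein. Adjunction and $\omega_Y=\cO(-r)$ give $\omega_\phi=\cO_L((r-1)Y)$.

\begin{theorem}\label{thm:resolution}
The category $\widetilde\cB=\langle\varpi^*\cA_0\rangle\subset D^b(L)$ is a weakly crepant categorical resolution of $\Spec R$. It is strongly crepant if \eqref{eq:gcd} holds.
\end{theorem}
\begin{proof}
Theorem \ref{thm:lefschetz} is a Lefschetz decomposition of the exceptional divisor with respect to its conormal bundle. It is linear over the affine variety $B$, and $\cO_Y\in\cA_0$. Under these hypotheses \cite[Theorem 1]{Ku} states that $\cT=\{F:\iota^*F\in\cA_0\}$ is a categorical resolution, and that
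$$D^b(L)=\langle\iota_*\cA_{r-1}(1-r),\dots,\iota_*\cA_1(-1),\cT\rangle.$$
The objects $\varpi^*E(-c)$ with $E\in\cA_c$ generate $D^b(L)$. The triangles
$$\varpi^*E(1-b)\to\varpi^*E(-b)\to\iota_*E(-b),\qquad1\le b\le c,$$
show that the projection of $\varpi^*E(-c)$ to $\cT$ is $\varpi^*E$. Hence $\cT=\widetilde\cB$.

For $F,G\in\widetilde\cB$, Grothendieck duality gives
$$\RHom_R(\RHom(F,G),R)\cong\RHom\big(G,F((r-1)Y)\big).$$
The cone of $F\to F((r-1)Y)$ is built from the objects $\iota_*(\iota^*F(-c))$ with $1\le c\le r-1$. If $\iota^*F\in\cA_{r-1}$, there are no morphisms from $G$ to these objects, and the right side is $\RHom(G,F)$. This applies to $F=\cO_L$, which proves weak crepancy. Under \eqref{eq:gcd} it applies to every $F\in\widetilde\cB$.
\end{proof}

\begin{remark}\label{rem:stringy}
The fibre of $\phi$ over a point of $B$ of rank $i$ is $Gr(k-i,n-i)$. The local stringy $E$-function at that point is therefore
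$$\binom{n-i}{k-i}_{\!z}\cdot\frac{z-1}{z^r-1}.$$
A primitive $d$-th root of unity is a zero of $\binom ab_z$ exactly when $(b\bmod d)>(a\bmod d)$. It follows that these functions are polynomials for all $0\le i\le m$ if and only if \eqref{eq:gcd} holds. This suggests that the condition cannot be weakened.
\end{remark}

\subsection{Equivalence}
The definition of $P_{l,N}$ makes sense when $S$ is a vector space. We push $N$ forward along
$$p:\Tot_{G_l}\Hom(A,S)\to\Hom(U,S),$$
tensor with $(\det S)^{m-l}$, and pull back to $X$. The result is a $GL(S)$-equivariant complex, supported where $U\to S$ has rank at most $l$. It restricts to the earlier object on $Y$.

\begin{definition}\label{def:B}
The category $\cB\subset D^b([X/SL(S)])$ is generated by the objects $\BBS^\alpha S\otimes P_{l,N}$, where $(j,l)$ satisfies \eqref{eq:jl}, $\alpha\in\cD_j$, and $N$ is a vector bundle on $G_l$.
\end{definition}

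\begin{proposition}\label{prop:window}
There is an $R$-linear equivalence $\cB\simeq\widetilde\cB$ which preserves the structure sheaf.
\end{proposition}
\begin{proof}
The stack $\cZ=[X\times\det S/GL(S)]$ contains both $L$ and $[X/SL(S)]$ as open substacks. The second is the locus where the last coordinate is nonzero. The generators are defined on $\cZ$, and they restrict to generators of $\widetilde\cB$ and of $\cB$. We show that both restrictions are fully faithful on them.

Let $E,F$ be generators and put $H_i=\RHom_{[X/GL(S)]}(E,F(i))$. The morphisms from $E$ to $F$ on $\cZ$, on $L$ and on $[X/SL(S)]$ are respectively
$$\bigoplus_{i\ge0}H_i,\qquad\bigoplus_{i\ge0}\RHom_Y(E,F(i)),\qquad\bigoplus_{i\in\BBZ}H_i.$$
The proof of Lemma \ref{lem:generators}(2) works on $X$. As $\alpha_1+m-l\le n-k$, it shows that $E$ and $F$ are built from bundles $\BBS^\nu S$ with $0\le\nu_a\le n-k$.

First let $i\ge0$, and take two such bundles. Their morphisms of degree zero are unchanged by restriction to $Y$, since the complement has codimension at least two. Every summand $\BBS^\kappa S$ of
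$$\BBS^\nu S^*\otimes\BBS^{\nu'}S\otimes\cO(i)\otimes\Sym(U\otimes S^*)$$
has $\kappa_1\le n-k$. By Lemma \ref{lem:bwb} there are no higher Ext groups on $Y$, and there are none on $[X/GL(S)]$ either. Thus $H_i=\RHom_Y(E,F(i))$.

Now let $i<0$ and $E=\BBS^\alpha S\otimes P_{l,N}$. The bundle $\omega_p$ is $(\det S)^{m-l}$ times a line bundle from $G_l$. So the dual of $P_{l,N}$ is a shift of $p_*N'$ for some bundle $N'$, and $H_i$ is built from the $GL(S)$-invariants of
$$\Big(\BBS^\alpha S^*\otimes R\Gamma\big(G_l,N'\otimes\Sym(A\otimes S^*)\big)\Big)\otimes\Big(\Sym(S\otimes V^*)\otimes\BBS^\nu S\otimes(\det S)^{-i}\Big).$$
Since $m<k$ we have $j\ge1$, and $\alpha$ has at most $j-1$ rows. The first factor therefore contains only representations $\BBS^\lambda S^*$ where $\lambda$ has at most $j-1+l=k-1$ rows. The second contains only representations $\BBS^\lambda S$ where $\lambda$ has $k$ nonzero rows. Hence $H_i=0$.
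\end{proof}

Together with Theorem \ref{thm:resolution}, this proves Theorem \ref{thm:B}.

\section{Seiberg duality}
We now assume that $m<\min(k,n-k)$. Then $l$ takes every value from $0$ to $m$, and $1\le j\le r-1$.

\subsection{The dual category}
Recall that $X'$ has coordinates $y:V\to Q$, $w:Q\to U$ and $M:U\to V$. We give $w$ R-charge $2$, and $y$ and $M$ R-charge $0$. Let
$$\Xi_l=\{(K,y,w,M)\in G_l\times X':\ w(Q)\subset K,\ M(K)=0\},$$
and let $p':\Xi_l\to X'$ be the projection. The superpotential vanishes on $\Xi_l$. So a vector bundle $N$ on $G_l$ gives a $GL(Q)$-equivariant matrix factorization $P'_{l,N}=p'_*N$.

\begin{definition}\label{def:Bdual}
The category $\cB'\subset\MF([X'/SL(Q)],W)$ is generated by the objects $\BBS^\beta Q\otimes P'_{l,N}$, where $0\le l\le m$, $\beta\in\cD_{r-j}$, and $N$ is a vector bundle on $G_l$.
\end{definition}

This is parallel to Definition \ref{def:B}. There the height of the Dyck diagram was $\dim S-\operatorname{rk}A$, and here it is $r-j=\dim Q-\operatorname{rk}K$.

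The locus in $[X'/GL(Q)]$ on which $y$ is surjective is the total space $Y'$ of $\Hom(Q,U)$ over $Gr\times B$. Let $L'=\Tot\cO_{Y'}(-1)$, and let $\widetilde\cB'\subset\MF(L',W)$ be generated by the pullbacks of the same objects.

\begin{proposition}\label{prop:dualwindow}
The categories $\cB'$ and $\widetilde\cB'$ are equivalent.
\end{proposition}
\begin{proof}
We use the stack $[X'\times\det Q^*/GL(Q)]$, which contains $L'$ and $[X'/SL(Q)]$ as open substacks. Let $E,F$ be generators, and let $H_i$ be the complex of morphisms from $E$ to $F\otimes(\det Q)^i$ in $\MF([X'/GL(Q)],W)$. As in Proposition \ref{prop:window}, we must show that $H_i$ is unchanged by restriction to $Y'$ for $i\ge0$, and that it vanishes for $i<0$.

Sufficiently ample line bundles generate $D^b(G_l)$, so we may assume that each $p'_*N$ is a sheaf. The Koszul complex of $\Xi_l\subset G_l\times X'$ is $\wedge^\bullet(Q\otimes A^*)\otimes\wedge^\bullet(K\otimes V^*)$. So the minimal free resolution of $p'_*N$ involves only $\BBS^\gamma Q$ with $0\le\gamma_a\le l$. Also $\beta_1\le j$. By (M2), every generator is represented by a factorization whose underlying bundle is a sum of bundles $\BBS^\nu Q$ with $0\le\nu_a\le k$.

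For $i\ge0$, every summand $\BBS^\kappa Q^*$ of
$$\BBS^\nu Q^*\otimes\BBS^{\nu'}Q\otimes(\det Q)^i\otimes\Sym(Q\otimes U^*)$$
has $\kappa_1\le k$. It has no higher cohomology, by Lemma \ref{lem:bwb} on $Gr(n-k,V^*)$. The complement of $Y'$ has codimension $k+1\ge2$, so (M1) proves the first claim.

For $i<0$, represent $E$ by such a factorization and $F$ by the sheaf $\BBS^\beta Q\otimes p'_*N$. By (M1), it is enough to show that there are no invariants in
$$\Big(\BBS^\beta Q\otimes\Gamma\big(G_l,N\otimes\Sym(Q\otimes K^*\oplus A\otimes V^*)\big)\Big)\otimes\Big(\Sym(V\otimes Q^*)\otimes\BBS^\nu Q^*\otimes(\det Q)^i\Big).$$
The diagrams for $Q$ in the first factor have at most $(r-j-1)+(m-l)=n-k-1$ rows. The diagrams for $Q^*$ in the second have $n-k$ nonzero rows. So there are no invariants.
\end{proof}

\subsection{Kn\"orrer periodicity}
The superpotential on $Y'$ is induced by the section $U\to Q$ which cuts out $Y$ in $Gr\times B$. So (M3) gives equivalences
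$$\Psi:D^b(Y)\to\MF(Y',W),\qquad\Psi_L:D^b(L)\to\MF(L',W).$$
They commute with pullback to the line bundles, and with tensoring by bundles from $Gr$.

\begin{lemma}\label{lem:knorrer}
Up to a shift, the restriction of $P'_{l,N}$ to $Y'$ is isomorphic to $\Psi(P_{l,N'}(m))$, where $N'=N\otimes(\det A)^{k-n}$.
\end{lemma}
\begin{proof}
Let $H$ be the total space of $\Hom(A,V)\oplus\Hom(Q,U)$ over $G_l\times Gr$. It is proper over $Y'$. On $H$ we have regular sections
$$\sigma:A\to V\to Q,\qquad\tau:Q\to U\to A$$
of $\cV=\Hom(A,Q)$ and of its dual, and the superpotential is their pairing. The Koszul factorization $(\wedge^\bullet\cV^*,\ \iota_\sigma+\tau\wedge)$ is isomorphic to $\cO_{\{\sigma=0\}}$. Read in the opposite direction, it is a shift of $\cO_{\{\tau=0\}}\otimes\det\cV^*$. Hence, up to a shift,
$$N\otimes\cO_{\{\tau=0\}}\cong N\otimes(\det A)^{k-n}\otimes\cO(l)\otimes\cO_{\{\sigma=0\}}.$$
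We push both sides forward to $Y'$. The locus $\tau=0$ is the part of $[\Xi_l/GL(Q)]$ over $Y'$, so the left side gives $P'_{l,N}$. The locus $\sigma=0$ is the total space of $\Hom(Q,U)$ over $Z_l$. By flat base change, the right side gives $\Psi(p_*N'\otimes\cO(l))=\Psi(P_{l,N'}(m))$.
\end{proof}

The twist $\cO(m)$ does not depend on $l$. This allows us to match all the strata with a single functor.

\begin{theorem}\label{thm:duality}
If $m<\min(k,n-k)$, then there is an equivalence $\cB\simeq\cB'$. It identifies the action of the entries of the composite $U\to S\to V$ with that of the entries of $M$. It also identifies the action of the maximal minors of $S\to V$ with that of the complementary minors of $y$, up to sign.
\end{theorem}
\begin{proof}
By \eqref{eq:A0}, the category $\widetilde\cB$ is generated by the pullbacks of the objects $\BBS^\beta Q\otimes P_{l,N}$ with $\beta\in\cD_{r-j}$. By Lemma \ref{lem:knorrer}, the equivalence $\Psi_L(-\otimes\cO(m))$ sends these to the generators of $\widetilde\cB'$. Propositions \ref{prop:window} and \ref{prop:dualwindow} now give
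$$\cB\simeq\widetilde\cB\simeq\widetilde\cB'\simeq\cB'.$$
Every functor in this chain is linear over the functions on $\Tot\cO_{Gr}(-1)\times B$. These functions include the entries of $M$ and the Pl\"ucker coordinates, which proves the remaining claims.
\end{proof}

\end{document}
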